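\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\Delta}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cU{\mathcal U}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{From non-K\"ahlerian surfaces to ruled surfaces:\\ stable reduction in class VII}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of the theorem of Kulikov and Persson--Pinkham for minimal surfaces containing a global spherical shell (GSS). A semistable degeneration of such surfaces with K\"ahler components is, after a base change, bimeromorphic to one which is built from a holomorphic family of contracting germs $F_s$ with $F_0=0$. So the shell survives in the singular fibre, and all the components are ruled. Conversely, every meromorphic family of germs whose eigenvalues tend to $0$ has such a limit. It follows that every one-parameter family of Kato surfaces with meromorphic moduli can be completed to a proper family. This is false for Hopf surfaces.
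\end{abstract}
\tableofcontents

\section{Introduction}
The contraction $F_s(z)=sz$ of $\C^2$ defines a Hopf surface for each $s$ in the punctured disc $\D^\star$. When $s$ tends to $0$, these surfaces degenerate to a rational surface glued to itself along a curve, just as the elliptic curves $\C^\star/s^{\Z}$ degenerate to a nodal cubic. More generally, a minimal surface $S$ with a GSS is given by a contracting germ $F=\Pi\sigma$, where $\Pi$ consists of $n=b_2(S)$ blowing-ups and $\sigma$ is a local isomorphism. It is a primary Hopf surface if $n=0$ and a Kato surface if $n\ge1$. For a smooth family $\cS\to\D^\star$ of such surfaces we ask:
\begin{description}
\item{(1)} When can $\cS$ be completed to a proper family over $\D$?
\item{(2)} Which surfaces occur in the central fibre?
\item{(3)} Does the degeneration still come from a contracting germ?
\end{description}
A \emph{degeneration} is a proper holomorphic map $\cX\to\D$ from a connected normal threefold, smooth over $\D^\star$, with connected fibres $X_s$. It is \emph{semistable} if $\cX$ is smooth and $X_0$ is a reduced divisor with simple normal crossings. This can be achieved by a base change $s\mapsto s^d$ and a modification of the central fibre \cite{KKMS}. We shrink $\D$ freely.

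\medskip\noindent{\bf Known results}:
\begin{itemize}
\item Kulikov \cite{Ku} and Persson--Pinkham \cite{PP} found good bimeromorphic models for semistable degenerations of K3 surfaces with K\"ahler components. Nishiguchi \cite{Ni} showed that a hypothesis on the components is needed.
\item In class VII, degenerations to rational surfaces with a double curve were constructed by Kodaira \cite{Ko} for Hopf surfaces, by Oda \cite{O} for Inoue surfaces with $b_2>0$, and by Nakamura \cite{N0} for surfaces with GSS. They are the models for the construction of section \ref{standard}. There we have to start from an arbitrary family, whose parameters may have poles.
\item Normal forms of the germs and logarithmic moduli spaces are due to Dloussky--Kohler \cite{DK}, Favre \cite{Fav} and Oeljeklaus--Toma \cite{OT}. Smooth limits, in which the configuration of the curves changes, are studied by Dloussky \cite{D} and Dloussky--Teleman \cite{DT}.
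\end{itemize}

\noindent{\bf Motivation}: The problem behind \cite{D} is whether a \emph{smooth} limit of surfaces with GSS has a GSS. The recent preprint \cite{OAI} (see also \cite{Li}) proves that all minimal class VII surfaces with $b_2>0$ are Kato surfaces. Our proofs do not use this theorem, but by it our results apply to all these surfaces. It says nothing about the following

\medskip\noindent{\bf Problem}: Does the shell survive in a \emph{singular} limit?

\medskip
The coordinates of the ball satisfy the non-linear equation $z\circ g=F\circ z$, where $g$ is the deck transformation. So they are not sections of a coherent sheaf on $\cX$, and Grauert's theorem does not extend them across $s=0$. We extend one coordinate and the jacobian form first, and then bound the other coordinate along the leaves of the foliation by subanalytic geometry.

\medskip\noindent{\bf Main results}: In section 2 we carry out Kato's gluing with a parameter, for a holomorphic family of germs $F_s$ such that $F_0=0$. We call the result a \emph{standard degeneration}. It contains the product of a spherical shell by $\D$.

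\begin{Th}\label{main}
Let $\cX\to\D$ be a semistable degeneration whose fibres $X_s$, $s\ne0$, are minimal surfaces with GSS. Suppose that the components of $X_0$ are K\"ahler, or only that the dual complex of $X_0$ has $b_1>0$. Then, after a base change, there is a bimeromorphic map over $\D$, biholomorphic over $\D^\star$, from $\cX$ to a standard degeneration. In particular each component of $X_0$ is a projective surface birational to a ruled surface.
\end{Th}

Meromorphic germs are defined in section \ref{standard}. They include the polynomial germs whose coefficients are meromorphic at $s=0$.

\begin{Th}\label{exist}
Let $\cS\to\D^\star$ be a smooth family of minimal surfaces with GSS. Up to base change, the following conditions are equivalent:
\begin{description}
\item{a)} $\cS$ extends to a semistable degeneration with K\"ahler components;
\item{b)} $\cS$ is defined by a meromorphic germ $F$ such that the eigenvalues of $DF_s(0)$ tend to $0$ with $s$.
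\end{description}
\end{Th}

\begin{Cor}\label{cor}
1) A family of Kato surfaces given by a normal form (section \ref{normal}) whose coefficients are meromorphic at $s=0$ extends, after a base change, to a degeneration.\\
2) Any two members of one of the Oeljeklaus--Toma families of intermediate surfaces are fibres of a holomorphic map from a compact complex threefold onto $\mathbb P^1$.\\
3) Let $S$ be a Kato surface. The constant family $S\times\D^\star$ extends to a semistable degeneration with K\"ahler components if and only if the trace of $S$ is $0$.
\end{Cor}

For Hopf surfaces there is an obstruction which holds for every kind of central fibre.

\begin{Th}\label{hopf}
Let $\alpha,\beta$ be holomorphic on $\D$, with $0<|\alpha|,|\beta|<1$ on $\D^\star$. The family of Hopf surfaces defined by $(\alpha(s)z_1,\beta(s)z_2)$ extends to a degeneration, up to base change, if and only if $\alpha(0)$ and $\beta(0)$ are both zero or both non-zero.
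\end{Th}

We do not classify the degenerations whose dual complex has $b_1=0$. They have a non-K\"ahler component (Lemma \ref{cover}), and they include the smooth families.

\section{Surfaces with GSS over the punctured disc}
\subsection{Basic constructions}
We refer to \cite{Ka,D1}. Let $B$ be a ball or a bidisc centred at $0\in\C^2$. Let $\Pi:B^\Pi\to B$ be a sequence of $n$ blowing-ups, the first one at $0$ and each of the others at a point of the last curve created. Let $\sigma:\overline B\to B^\Pi$ be a holomorphic embedding with $\sigma(0)$ on the last curve, or with $\sigma(0)=0$ if $n=0$. Gluing the two boundary components of $B^\Pi\setminus\sigma(B)$ by $\sigma\Pi$ gives a surface $S(F)$, which depends only on the germ of $F=\Pi\sigma$. We have $\pi_1(S)=\Z$ and $h^1(S,\mathcal O)=1$.

Let $Y$ be the universal covering of $S$. Its rational curves $C_i$, $i\in\Z$, form a divisor $D$, empty if $n=0$. There are a generator $g$ of the deck group, with $gC_i=C_{i+n}$, an open set $Y_B\subset Y$ and a holomorphic map
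$$z:Y_B\to B,\qquad z\circ g=F\circ z .$$
The map $z$ contracts the $C_i$, $i\ge0$, to the origin and is an isomorphism from their complement onto $B\setminus\{0\}$. The set $\overline{Y_B}\setminus gY_B$ is compact. The sets $g^jY_B$ exhaust $Y$ as $j\to-\infty$, and form a basis of neighbourhoods of the \emph{concave end} as $j\to+\infty$. We call $z$ a system of \emph{end coordinates}. In a smooth family the choice of $g$ is locally constant.

We denote by $L^\mu$, $\mu\in\C^\star$, the flat line bundle whose sections are the functions on $Y$ with $g^\star f=\mu f$.

\subsection{Normal forms and twisted sections}\label{normal}
Let $n\ge1$ and let $t={\rm tr}\,DF(0)$ be the trace of $S$. Then $|t|<1$. For a suitable choice of $C_0$ and of the coordinates, $F$ has one of the following normal forms \cite{D1,DK,Fav}, where $P$ is a polynomial with $P(0)=0$.
\begin{itemize}
\item Enoki surfaces ($t\ne0$, parabolic Inoue surfaces included):
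$$F=(t^nz_1z_2^n+P(z_2),\,tz_2).$$
\item Intermediate surfaces:
$$F=(\lambda z_1z_2^{p}+P(z_2),\,z_2^k),\qquad\lambda\ne0,\ p\ge1,\ k\ge2.$$
\item Inoue--Hirzebruch surfaces: $F(z)=z^A$ is monomial. The matrix $A\in GL(2,\Z)$ has non-negative entries and one of its powers has positive entries.
\end{itemize}
In the first two cases $D$ is connected and $D\cap Y_B=\{z_2=0\}$. In the last one $D\cap Y_B=\{z_1z_2=0\}$. We shall use the following known facts.
\begin{description}
\item{(F1)} In a smooth family the trace is holomorphic \cite{D1}. For $n=0$ the trace and the determinant of $DF(0)$ are holomorphic \cite{W}.
\item{(F2)} A logarithmic family, that is, one in which the rational curves deform with constant configuration, is locally given by a normal form with holomorphic coefficients (\cite{DK}, \cite[\S7]{OT}). For Inoue--Hirzebruch surfaces it is locally trivial \cite{N1}.
\item{(F3)} There is an integer $m>0$, depending only on $n$, with the following property. If $t=0$, there is exactly one $\kappa$ such that $K_S^{-m}\otimes L^\kappa$ has a non-zero section $\theta$. This section vanishes exactly on the rational curves. In the intermediate case it is a constant multiple of $z_2^c(\partial_1\wedge\partial_2)^{m}$, with $c=m(p+k-1)/(k-1)$ (\cite{DO}, \cite[\S4.1]{D}).
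\end{description}

\subsection{Meromorphic germs and standard degenerations}\label{standard}
Let $\mathbb K$ be the field of germs of meromorphic functions at $s=0$.

\begin{Def}
A series $f\in\mathbb K[[z_1,z_2]]$ is {\bf meromorphic} if $s^Mf(s^Mz,s)$ is holomorphic near $(0,0)$ for some $M$. A {\bf meromorphic germ} is a pair $F$ of meromorphic series such that each $F_s$, $s\ne0$, is a contracting germ $\Pi_s\sigma_s$ as above, with $n$ independent of $s$.
\end{Def}

If $f$ is meromorphic and vanishes to order $r$ at $z=0$, then for large $N$ the function $f(s^Nu,s)$ is holomorphic on any given ball and divisible by $s^{rN-c}$, where $c$ does not depend on $N$.

\begin{Lem}\label{centres}
If $F$ is a meromorphic germ, the blown up points are defined over $\mathbb K$, and $\sigma$ is given by meromorphic series in the usual charts.
\end{Lem}
Proof: Let $n\ge1$. Since $F_s$ lifts through the first blowing-up, one of its components divides the other in $\C\{z\}$. Say that $(F_2/F_1)_s$ is holomorphic at $0$ for uncountably many $s$ in each neighbourhood of $s=0$. After rescaling $z$, write $F_2/F_1=f/h$ with $f,h$ holomorphic and coprime at $(0,0)$. Their restrictions to a general fibre are still coprime. Hence $h(0,s)\not\equiv0$, and $F_2/F_1$ is a meromorphic series. So the lifted germ is meromorphic, and its value at $0$ is a $\mathbb K$-point. We conclude by induction.\qed

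In particular $F$ defines a smooth family $\cS(F)\to\D^\star$. Let $B_r$ be the ball of radius $r$.

\begin{Def}
Let $\Pi:\cW\to B_2\times\D$ be a normal modification which is an isomorphism outside $\{0\}\times\D$. Let $\sigma:B_2\times\D\to\cW$ be an open embedding over $\D$. Suppose that for $s\ne0$ these are data as in section 2.1, and that $\Pi\sigma(u,0)=(0,0)$ for all $u$. The associated {\bf standard degeneration} is obtained from
$$\Pi^{-1}(\overline B_1\times\D)\setminus\sigma(B_1\times\D)$$
by gluing the two boundary components by $\sigma\Pi$.
\end{Def}

It is proper over $\D$, and smooth over $\D$ near the gluing locus. In the central fibre, the ball $\sigma(B_1\times0)$ lies in an exceptional divisor of $\Pi$, and the gluing replaces this ball by a modification of itself. So each component of the central fibre is bimeromorphic to an exceptional divisor over a smooth point of a threefold. It is therefore algebraic and birationally ruled. Base change and semistable reduction do not alter a neighbourhood of the gluing locus. Hence they give again a standard degeneration, and its components are projective.

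\begin{Prop}\label{construction}
Let $F$ be a meromorphic germ such that the eigenvalues of $DF_s(0)$ belong to $\mathbb K$ and vanish at $s=0$. Then $\cS(F)$ extends to a standard degeneration, with coordinates $u=T(s)z$, $T\in GL(2,\mathbb K)$.
\end{Prop}
Proof: 1) We put $DF(0)$ in triangular form over $\mathbb K$ and conjugate by a diagonal matrix of powers of $s$. Then $DF_s(0)$ is holomorphic and vanishes at $s=0$.

By Lemma \ref{centres}, $\Pi$ is the blowing-up of an ideal $I\subset\mathbb K[z_1,z_2]$ which contains a power of $(z_1,z_2)$. Choose generators $q,p_1,\dots,p_r$ of $I$ such that $q$ generates the pull-back of $I$ at the point $\sigma(0)$, and such that the $p_j/q$ generate the maximal ideal of this point. The series $v_j=(p_j/q)\circ F$ are meromorphic. Since $\sigma$ is a local isomorphism, a $\mathbb K$-linear change of the $p_j$ gives
$$v_1=z_1+O(|z|^2),\qquad v_2=z_2+O(|z|^2),\qquad v_j=O(|z|^2)\quad(j>2).$$

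2) Put $z=s^Nu$ and
$$\tilde F(u)=s^{-N}F(s^Nu),\qquad\tilde v_j(u)=s^{-N}v_j(s^Nu).$$
For large $N$ they are holomorphic on $B_3\times\D$, with $\tilde F\equiv0$ and $(\tilde v_1,\tilde v_2)\equiv u$ modulo $s$. Take $e$ so large that the polynomials
$$\tilde q=s^eq(s^Nu),\qquad\tilde p_j=s^{e-N}p_j(s^Nu)$$
have holomorphic coefficients. Then $(\tilde p_j/\tilde q)\circ\tilde F=\tilde v_j$. There are integers $a,b$ with $s^a(u_1,u_2)^b\subset(\tilde q,\tilde p_1,\dots,\tilde p_r)$. Consider the ideal
$$\mathcal I=(\tilde q,\tilde p_1,\dots,\tilde p_r)+(u_1,u_2)^{a+b}$$
on $B_2\times\D$. Its zero set is contained in $\{0\}\times\D$, and it coincides with $I$ over $\D^\star$. As $s$ divides $\tilde F$, the pull-back of $\mathcal I$ by $(\tilde F,s)$ is generated by the single function $\tilde q\circ\tilde F$.

3) Let $\cW$ be the normalized blowing-up of $\mathcal I$. By 2), $(\tilde F,s)$ lifts to a map $\sigma:B_2\times\D\to\cW$. Its image lies in the chart where the $\tilde p_j/\tilde q$ are holomorphic. The composition of $\sigma$ with $(\tilde p_1/\tilde q,\tilde p_2/\tilde q,s)$ is $(u+O(s),s)$, so $\sigma$ is injective when $\D$ is small. An injective holomorphic map between normal spaces of the same dimension is an open embedding. Thus $(\cW,\sigma)$ defines a standard degeneration, whose fibre over $s\ne0$ is $S(F_s)$.\qed

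The eigenvalues of a meromorphic germ lie in $\mathbb K$ after a base change. So we have proved b)$\Rightarrow$a) in Theorem \ref{exist}.

\section{The cyclic covering of a degeneration}
In sections 3 and 4, $\cX\to\D$ is as in Theorem \ref{main}. We take $\D$ so small that $\cX$ retracts onto $X_0$.

\subsection{The dual complex}
\begin{Lem}\label{cover}
If the components of $X_0$ are K\"ahler, its dual complex $\Gamma$ has $b_1>0$. If $b_1(\Gamma)>0$, the universal coverings $Y_s\to X_s$ extend to an infinite cyclic covering $\cY\to\cX$. Its central fibre $Y_0$ is connected, and the irreducible components of $Y_0$ are compact.
\end{Lem}
Proof: Since $X_0$ is reduced, the map $\Z=\pi_1(X_s)\to\pi_1(\cX)=\pi_1(X_0)$ is surjective. By semicontinuity $H^1(X_0,\mathcal O)\ne0$.

Suppose that the components $\Sigma_i$ are K\"ahler and that $b_1(\Gamma)=0$. By the Mayer--Vietoris spectral sequence, $H^1(X_0,\mathcal O)$ injects into the kernel of
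$$\bigoplus H^1(\Sigma_i,\mathcal O)\to\bigoplus H^1(\Sigma_i\cap\Sigma_j,\mathcal O).$$
By Hodge symmetry there are holomorphic $1$-forms on the $\Sigma_i$, not all zero, which agree on the double curves. This collection and its conjugate give two independent classes in $H^1(X_0,\C)$, a contradiction.

If $b_1(\Gamma)>0$, the surjections $\Z\to\pi_1(X_0)\to\pi_1(\Gamma)$ are isomorphisms. The universal covering of $X_0$ is then induced from that of $\Gamma$, so it is trivial over each $\Sigma_i$.\qed

Only the last assertion of the lemma will be used. It is preserved by a base change followed by semistable reduction, and we make such changes without altering the notation. We work over a closed disc on which $|s|\le1/2$, so that constants can be absorbed in powers of $|s|$. We fix a proper continuous function $\tau:\cY\to\mathbb R$ with $\tau\circ g=\tau+1$.

Since $g$ permutes the components of $Y_0$ freely, every divisor supported on $Y_0$ can be written as $g^\star V-V$, where $V$ is a divisor supported on $Y_0$.

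\subsection{Extension of twisted sections}
\begin{Lem}\label{twist}
1) Let $N$ be a holomorphic vector bundle on $\cX$ and let $\mu\in\mathbb K^\star$. There are meromorphic sections of the pull-back of $N$ to $\cY$, holomorphic outside $Y_0$, which restrict to a basis of $H^0(X_s,N\otimes L^{\mu(s)})$ for all small $s\neq0$.\\
2) Let $Z\subset\D\times\C^\star$ be an analytic set with exactly one point $(s,\mu(s))$ over each $s\ne0$. Then $\mu\in\mathbb K^\star$.\\
3) Let $\mu$ be holomorphic on $\D$. If $0<|\mu(s)|<1$ and $H^0(X_s,L^{\mu(s)})\ne0$ for all $s\ne0$, then $\mu(0)=0$.
\end{Lem}
Proof: 1) Choose $V$ with $g^\star V=V+{\rm div}\,\mu$. The map $f\mapsto\mu^{-1}g^\star f$ acts on the sheaf $N(-V)$ on $\cY$. So this sheaf descends to a vector bundle on $\cX$, which restricts to $N\otimes L^{\mu(s)}$ on $X_s$. Its direct image is coherent and commutes with base change over a punctured neighbourhood of $0$.

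2) We argue as in \cite[\S4.1]{D}. The set $Z$ contains an irreducible curve which is not a fibre. Over some open subset of $\D^\star$ this curve is the graph of a function with values in $\C^\star$. So its closure in $\D\times\mathbb P^1$ contains neither $\D\times0$ nor $\D\times\infty$. By the Thullen--Remmert--Stein theorem the closure is analytic. It has degree one over $\D$, hence is the graph of a meromorphic function.

3) By 1) there is a meromorphic function $f\not\equiv0$ on $\cY$, with poles only on $Y_0$, such that $f\circ g=\mu f$. If $\mu(0)\ne0$, its orders along the components of $Y_0$ are $g$-invariant. After multiplication by a power of $s$, the function $f$ is holomorphic and not identically zero on $Y_0$. By Lemma \ref{cover} it is constant on $Y_0$. Thus $\mu(0)=1$, contradicting the maximum principle.\qed

\begin{Lem}\label{curves}
Let $n\ge1$. After a base change the family is logarithmic over $\D^\star$, and each curve $C_i$ sweeps out a divisor $\cC_i\subset\cY$ which is proper over $\D$. Moreover $t(0)=0$.
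\end{Lem}
Proof: The trace is bounded, so it extends holomorphically to $\D$ by (F1). If $t\not\equiv0$, we may assume that all fibres are Enoki surfaces. Then $H^0(X_s,L^{t(s)})$ is spanned by $z_2$, whose divisor is the sum of the rational curves. We apply parts 1) and 3) of Lemma \ref{twist}.

If $t\equiv0$, the set of pairs $(s,\kappa)$ with $H^0(X_s,K^{-m}\otimes L^\kappa)\ne0$ is analytic. By (F3) and parts 2) and 1) of the lemma, the sections $\theta$ can be chosen to form a meromorphic section on $\cY$.

In both cases the rational curves sweep out a divisor in $\cX$. Its fibres have constant configuration for small $s\ne0$, and after a base change they are not permuted by monodromy. The normalization of each component is then a proper family of rational curves over $\D$. It has $b_1=0$, so it lifts to $\cY$.\qed

We put $\cD=\bigcup\cC_i$ and $\cY^\circ=\cY\setminus(\cD\cup Y_0)$. A compact subset of $\cY$ meets only finitely many $\cC_i$.

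\subsection{A criterion for being standard}
We need two properties of subanalytic sets \cite{BM,DM,Te}.
\begin{description}
\item{(S1)} Let $E$ be a relatively compact subanalytic subset of a complex space over $\D$. Let $f$ be a holomorphic map to $\C^r$, defined near $\overline E$, which vanishes on $\overline E$ only where $s=0$. Then $|f|\ge|s|^M$ on $E$ for some $M$ (\L ojasiewicz inequality).
\item{(S2)} Let $f$ be a holomorphic map to $\C^r$, defined near a compact subanalytic subset $\cK$ of a Hermitian manifold. The pairs of points lying in the same connected component of a fibre of $f_{|\cK}$ form a subanalytic set. Each such pair is joined in this fibre by a path whose length is bounded independently of the pair.
\end{description}
Compact sets will be enlarged to subanalytic ones without mention.

\begin{Prop}\label{criterion}
Let $F$ be a meromorphic germ as in Proposition \ref{construction}, such that the critical sets of its iterates lie in the coordinate axes. Let $\zeta$ be a pair of meromorphic functions on some half-space $\{\tau>\tau_0\}$. Suppose that
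\begin{description}
\item{i)} $\zeta\circ g=F\circ\zeta$, and $\zeta$ gives end coordinates near the concave end of each $Y_s$, $s\ne0$;
\item{ii)} for every compact $\cK\subset\cY$ and every $N$, the map $s^{-N}\zeta\circ g^j$ is holomorphic near $\cK$ for all large $j$.
\end{description}
Then the isomorphism $\Phi$ from $\cX_{|\D^\star}$ to $\cS(F)$ defined by $\zeta$ extends to a bimeromorphic map from $\cX$ to the standard degeneration $\cX'$ of Proposition \ref{construction}.
\end{Prop}
Proof: The cyclic covering $\cY'$ of $\cX'$ is an infinite chain of copies of the piece which we have glued. The copies of index $\ge0$ give an open set $\cY'_B$ with a holomorphic map $u':\cY'_B\to B_1$ such that $u'\circ g=\tilde F\circ u'$. Each set $\cY'_B\setminus g^j\cY'_B$ is relatively compact.

Put $u=T(s)\zeta$. By ii) there is a compact set $\cK$, whose interior maps onto $\cX$, such that $u$ is holomorphic with $|u|<1/2$ on $\cK$ and on its forward translates. Lift $\Phi$ to the coverings. Let $y\in\cK\cap\cY^\circ$, and let $y'\in\cY'_B$ be the point over the same $s$ with $u'(y')=u(y)$. For large $j$ the points $g^jy'$ and $\Phi(g^jy)$ have the same non-zero end coordinates. Therefore $\Phi(y)=y'$.

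We show that $\Phi(\cK\cap\cY^\circ)$ is relatively compact. The rational curves which meet $\overline{\cY'_B}$ over $s\ne0$ are the $C_i$, $i\ge0$, and at most two others, which correspond to the axes. Hence there is $j_0$, independent of $s$, such that no curve meeting $g^{j_0}\overline{\cY'_B}$ corresponds to a curve meeting $\cK$. The set
$$E=\{y\in\cK\cap\cY^\circ\mid\Phi(y)\in g^{j_0}\cY'_B\}=\{y\in\cK\cap\cY^\circ\mid u(y)\in\tilde F_s^{j_0}(B_1)\}$$
is subanalytic, and $\overline E$ does not meet $\cD$ over $\D^\star$. By (S1), $|u|\ge|s|^M$ on $E$. On the other hand $|\tilde F_s^j|\le(C|s|)^j$ on $B_1$, because $\tilde F_s(0)=0$ and $\tilde F_0=0$. So, on a small disc, $\Phi(\cK\cap\cY^\circ)$ misses $g^j\cY'_B$ for large $j$, as required.

Over the interior of $\cK$, the graph of $\Phi_{|\cY^\circ}$ is the analytic set $\{u(y)=u'(y'),\ s(y)=s(y')\}$ with an analytic subset removed. Its closure is therefore analytic, and we have just shown that it is proper over $\cY$. Thus $\Phi$ is meromorphic. Since $\cX$ and $\cX'$ are proper over $\D$, it is bimeromorphic.\qed

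\section{Meromorphic coordinates at the concave end}
We now construct $F$ and $\zeta$ for each type of surface.

\subsection{Hopf surfaces}
By (F1), after a base change the eigenvalues $\alpha,\beta$ of $DF_s(0)$ are holomorphic on $\D$. The Poincar\'e--Dulac normal form shows that $L^\alpha$ and $L^\beta$ have non-zero sections. So $\alpha(0)=\beta(0)=0$ by Lemma \ref{twist}. Consequently, on a small punctured disc, either no relation $\beta=\alpha^l$ or $\alpha=\beta^l$ with $l\ge1$ holds at any point, or one of them holds identically.

In the first case Lemma \ref{twist} gives meromorphic eigenfunctions $\zeta_1,\zeta_2$ on $\cY$ for $\alpha$ and $\beta$. They are end coordinates, and $F=(\alpha z_1,\beta z_2)$.

In the second case, say $\beta=\alpha^l$, take $\zeta_1$ as before. The kernel of $(g^\star-\beta)^2$ on $\mathcal O(Y_s)$ has dimension $2$ and contains $\zeta_1^l$. It is the space of sections of $N\otimes L^\beta$, where $N$ is the flat unipotent bundle of rank two. By the same lemma we can complete $\zeta_1^l$ to a basis by a meromorphic function $\zeta_2$. Then $F=(\alpha z_1,\beta z_2+cz_1^l)$ with $c\in\mathbb K$.

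In both cases condition ii) follows from $\zeta\circ g=F\circ\zeta$.

\subsection{Inoue--Hirzebruch surfaces}
The coordinates in which $F=z^A$ are unique up to a finite group. Indeed, up to a permutation, two such systems differ by a pair of units $U$ with $U\circ F=U^A$. As an iterate of $F$ has no linear part, $U$ is constant, and $\det(A-I)\ne0$ leaves finitely many values. By (F2), after a base change, these coordinates are globally defined over $\D^\star$. Since $F$ is an automorphism of $(\C^\star)^2$, they extend to a holomorphic map $z:\cY^\circ\to(\C^\star)^2$.

1) {\it The map $z$ is meromorphic on $\cY$.} For this step we may suppose that $Y_0+\cD$ has simple normal crossings, by semistable reduction for pairs applied to the quotient of $\cY$ by a power of $g$.

The span of the relative forms $dz_i/z_i$ has a basis of eigenforms of $g^\star$. Let $\varphi$ be one of them, with $g^\star\varphi=\mu\varphi$. A logarithmic form on $Y_s$ with this multiplier is determined by its residues, since no non-zero holomorphic germ of $1$-form satisfies $F^\star\psi=\mu\psi$. The residues of $\varphi$ are constant in $s$. Applying Lemma \ref{twist}, 1) to the bundle of relative logarithmic forms, we see that $\varphi$ is meromorphic on $\cY$.

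Its pole orders along the components of $Y_0$ are periodic. Suppose that the largest one, $l$, is positive. Then $s^l\varphi$ restricts to a non-zero closed logarithmic form on some component $\Sigma$. All its periods on $\Sigma$ minus the boundary divisor vanish, because those of $\varphi$ are constant in $s$. So it has no residues, and is the differential of a holomorphic function on the compact surface $\Sigma$. This is absurd.

The $dz_i/z_i$ are thus relative logarithmic forms without further poles. Let $o(s)$ be a section of $\cY$ which avoids $\cD$. Integrating in the fibres, we find that $|\log|z_i(y)/z_i(o(s))||$ is locally bounded by a multiple of $-\log|f(y)|$, where $f$ is a small local equation of $Y_0+\cD$. Hence $z_i/z_i(o(s))$ is meromorphic. Finally
$$z(o(s))^{A-I}=z(go(s))/z(o(s))$$
is meromorphic and $\det(A-I)\ne0$, so the $z_i(o(s))$ are meromorphic too.

2) {\it Condition ii).} Let $(a_1,a_2)$ be a positive left eigenvector of $A$, with eigenvalue $\rho>1$. The function $G=a_1\log|z_1|+a_2\log|z_2|$ satisfies $G\circ g=\rho G$, so it is negative on $\cY^\circ$. It extends to a plurisubharmonic function on $\cY$. This function is constant on $Y_0$ by Lemma \ref{cover}, and negative by the maximum principle. Hence $G=-\infty$ on $Y_0$.

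So the vector $\nu$ of the orders of $z_1,z_2$ along a component of $Y_0$ satisfies $a_1\nu_1+a_2\nu_2>0$. By Perron--Frobenius both entries of $A^j\nu$ tend to $+\infty$. Also $z$ is holomorphic along $\cC_i$ over $\D^\star$ for $i\ge0$. Therefore $\zeta=z$ satisfies ii).

\subsection{Enoki and intermediate surfaces: the first integral}
We write both normal forms as
$$F(z)=\bigl(\lambda z_1z_2^p+P(z_2),\,\phi(z_2)\bigr),\qquad\phi(z_2)=tz_2\ \hbox{ or }\ z_2^k,\eqno(\ast)$$
where $p=n$ for Enoki surfaces. We allow rescalings of the coordinates which preserve this shape.

\begin{Lem}\label{first}
After a base change and a shift of $\tau$, there are on $\cV=\{\tau>0\}$ a holomorphic function $z_2$ and a meromorphic relative $2$-form $J$ with the following properties.
\begin{description}
\item{a)} The zero set of $z_2$ is $\cV\cap(\cD\cup Y_0)$. Moreover $|z_2|\le|s|$ and $|z_2\circ g|\le|s|^{1/2}|z_2|$.
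\item{b)} Locally over $\D^\star$ there is a holomorphic function $z_1$ on $\cV$ such that $dz_1\wedge dz_2=J$, this form does not vanish outside $\cD$, and $z\circ g=F\circ z$ with $F$ of the shape $(\ast)$ and $\lambda\in\mathbb K^\star$.
\item{c)} Only curves $\cC_i$ with $i\ge0$ meet $\cV$. Near these curves and near the concave end, $z$ coincides with the end coordinates of (F2).
\end{description}
\end{Lem}
Proof: 1) {\it Enoki surfaces.} The proof of Lemma \ref{curves} gives a meromorphic function $z_2$ on $\cY$ with $z_2\circ g=tz_2$. Since $t(0)=0$, a) holds on a half-space. On each $Y_s$ the equation $z\circ g=F\circ z$ extends $z_1$ meromorphically. The form $dz_1\wedge dz_2$ has divisor $\sum(i+1)C_i$, and $g^\star$ multiplies it by $\lambda tz_2^n$.

Choose $V$ supported on $Y_0$ such that $Z=\sum(i+1)\cC_i+V$ satisfies $g^\star Z=Z+n\,{\rm div}\,z_2$. With the action $f\mapsto z_2^{-n}g^\star f$, the sheaf $K_{\cY/\D}(-Z)$ descends to a line bundle $N$ on $\cX$. For $s\ne0$ there is exactly one $\mu$, namely $\lambda t$, such that $N\otimes L^\mu$ is trivial on $X_s$. Triviality means that both this bundle and its dual have a section, which is an analytic condition on $(s,\mu)$. Lemma \ref{twist} now gives $\lambda\in\mathbb K^\star$ and the form $J$. We rescale $z_1$ accordingly.

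2) {\it Intermediate surfaces.} The end coordinate $z_2$ is unique up to a $(k-1)$-th root of unity, because a unit $U$ with $U\circ F=U^k$ is constant. After a base change it is well defined near the concave end over all of $\D^\star$. The equation $z_2\circ g^j=z_2^{k^j}$ continues it to a multivalued function on $\cY^\circ$ of modulus less than $1$. Its monodromy character $\chi$ takes values in the roots of unity of order dividing a power of $k$, and $\chi\circ g_\star=\chi^k$.

Let $\cU\subset\cY$ be a connected, relatively compact, subanalytic open set which meets $g\cU$ and whose translates cover $\cY$. Put $\cU_j=\bigcup_{i\ge j}g^i\cU$. For large $r$, the group $H_1(\cU_0\cap\cY^\circ)$ is generated by the forward translates of the finitely generated group $H_1((\cU\cup\dots\cup g^r\cU)\cap\cY^\circ)$. Hence $\chi$ is trivial on $\cU_j\cap\cY^\circ$ for large $j$.

A branch of $z_2$ on this connected set satisfies $z_2\circ g=\epsilon z_2^k$, where the order of $\epsilon$ divides a power of $k$. As $k-1$ is prime to $k$, exactly one branch has $\epsilon=1$. This branch is the original coordinate near the concave end. Since $D$ is connected and periodic, each $C_i$ with $i$ large is joined to the end by a chain of curves of positive index lying in $\cU_j$. So the branch is also the original coordinate near these $C_i$.

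Being bounded, $z_2$ extends holomorphically to $\cU_j$. A component $\Sigma$ of $Y_0$ on which $\tau$ is large is joined to $g\Sigma$ by a chain of compact components inside $\cU_j$. So $z_2$ is constant on this chain, with value $v=v^k$. By the maximum principle $|v|<1$, hence $v=0$. This gives a) on a half-space.

The map $F^j$ is an affine isomorphism from each line $z_2=c\ne0$ onto its image. So we can define $z_1(y)$ by $F^j(z_1(y),z_2(y))=z(g^jy)$ for $j$ large. By (F3) we can scale $z_1$ so that $J=dz_1\wedge dz_2$ satisfies $J^m=z_2^c/\theta$, where $\theta$ is the meromorphic section found in Lemma \ref{curves}. This fixes $J$ up to an $m$-th root of unity. After a base change $J$ is single valued, and then it is meromorphic. Finally $g^\star J=k\lambda z_2^{p+k-1}J$ gives $\lambda\in\mathbb K^\star$.\qed

The function $z_1$ is determined only up to adding a function of $(z_2,s)$, and we know nothing yet about its growth as $s\to0$.

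\subsection{Growth along the leaves}
The functions $s$ and $z_2\circ g^j$, with $j$ locally large, define a $g$-invariant foliation of $\cY^\circ$ by curves. Two points of $\cV\cap\cY^\circ$ are \emph{aligned} if $s$ and $z_2$ take the same values at both. For aligned points the difference $z_1(y)-z_1(y')$ is well defined.

\begin{Prop}\label{growth}
For every compact $\cK_0\subset\cV$ there is $M$ such that
$$|z_1(y)-z_1(y')|\le|z_2(y)|^{-M}$$
for all aligned points $y,y'\in\cK_0$.
\end{Prop}
Proof: Let $\cK\subset\cY$ be compact. We say that two points of $\cY^\circ$ are \emph{linked in $\cK$} if they are joined by a path in $\cK$ which lies in a leaf. If $g^j\cK\subset\cV$, this means that they lie in the same connected component of a fibre of $(s,z_2\circ g^j)_{|\cK}$. By (S2) it is a subanalytic condition.

1) {\it It is enough to find a compact set $\cK$ in which all aligned pairs of $\cK_0$ are linked.} Take $j$ with $g^j\cK\subset\cV$. By (S2), $g^jy$ and $g^jy'$ are joined by a path of bounded length in $g^j\cK$ which lies in a leaf. Along the leaf,
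$$|dz_1|=|J\wedge ds|\,/\,|dz_2\wedge ds|.$$
The poles of $J\wedge ds$ and the zeros of $dz_2\wedge ds$ are contained in $\{z_2=0\}$. By the Nullstellensatz, this quotient is bounded on $g^j\cK$ by a negative power of $|z_2|$. So the estimate holds for $g^jy,g^jy'$. By $(\ast)$,
$$z_1(g^jy)-z_1(g^jy')=\lambda_j(s)\,z_2(y)^{p_j}\bigl(z_1(y)-z_1(y')\bigr)$$
with $\lambda_j\in\mathbb K^\star$ and $p_j\in\mathbb N$. As $|z_2|\le|s|$, the estimate follows for $y,y'$.

2) {\it There are a compact set $\cK$ and an integer $M_0$ such that aligned pairs of $\cK_0$ with $|z_2|<|s|^{M_0}$ are linked in $\cK$.} Near a given $s_0\ne0$, take a small bidisc $B$ in the end coordinates. The rational curves which meet $\overline{Y_B}$ are the $C_i$, $i\ge0$, and the curve containing the $z_1$-axis. By Lemma \ref{curves} there is $j$, independent of $s_0$ and $B$, such that no rational curve meeting $g^j\overline{Y_B}$ meets $\cK_0$. The indices of the curves which meet $\overline{Y_B}\setminus g^jY_B$ lie in a finite set, again independent of $s_0$ and $B$. Let $\cK$ be a compact neighbourhood of the union of the corresponding $\cC_i$.

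Let $y,y'\in\cK_0$ be aligned, with $s$ close to $s_0$ and with $c=z_2(y)$ close to $0$. Then $y$ and $y'$ are close to $\cD\cap\cK_0$. By Lemma \ref{first} c), they lie in
$$\{z_2=c\}\cap\bigl(Y_B\setminus g^j\overline{Y_B}\bigr)\ \simeq\ \{z_2=c\}\cap\bigl(B\setminus F_s^j(\overline B)\bigr).$$
The map $F_s^j$ is injective on $\overline B\setminus\{z_2=0\}$ and affine on each line on which $z_2$ is constant. So this set is a disc with finitely many disjoint closed discs removed from its interior, and it is connected. As $(c,s)\to(0,s_0)$, it accumulates only on the curves which meet the compact set $\overline{Y_B}\setminus g^jY_B$. Hence it is contained in $\cK$, and $y,y'$ are linked in $\cK$.

Let $E\subset\cK_0\times\cK_0$ be the subanalytic set of aligned pairs which are not linked in $\cK$. We have shown that $z_2$ vanishes on $\overline E$ only where $s=0$. By (S1), $|z_2|\ge|s|^{M_0}$ on $E$.

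3) {\it The remaining pairs.} Apply 2) also to the compact set $\{\tau=1\}$, and let $M_1$ be the resulting exponent. By Lemma \ref{first} a), there is $l$ such that $\tau>1$ and $|z_2|<|s|^{M_1}$ on $g^l\cK_0$.

Let $y,y'\in\cK_0$ be aligned with $|z_2(y)|\ge|s|^{M_0}$, and put $c=z_2(g^ly)$. Then
$$|s|^{M_2}\le|c|<|s|^{M_1}$$
for a fixed $M_2$. By a) again, there is a fixed $\tau_2$ such that $|z_2|<|s|^{M_2}$ on $\{\tau\ge\tau_2\}$. So the curve $\{z_2=c,\ \tau\ge1\}$ in $Y_s$ lies in the compact set $\{1\le\tau\le\tau_2\}$.

Each connected component of this curve meets $\{\tau=1\}$. Otherwise it would be a compact curve without boundary on which $z_1$ is a local coordinate. Thus $g^ly$ and $g^ly'$ are linked in $\{1\le\tau\le\tau_2\}$ to two aligned points of $\{\tau=1\}$. Since $|c|<|s|^{M_1}$, these two points are linked in a fixed compact set by 2). Applying $g^{-l}$, we see that $y$ and $y'$ are linked in a fixed compact set.\qed

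\subsection{The second coordinate and end of the proofs}
Choose $i$ with $\cC_i\subset\cV$. After a base change, there is a section of $\cC_i$ which passes through a smooth point of $D$ for each $s\ne0$. The map $\cY\to\D$ is a submersion along any section. In relative coordinates take a line through the section, transverse to $C_i$ for $s\ne0$, and rescale its parameter by a large power of $s$. After absorbing a unit into the parameter, we obtain a holomorphic map $\delta:\{|w|\le1\}\times\D\to\cV$ over $\D$ with
$$\delta(0,s)\in\cC_i,\qquad z_2\circ\delta=s^ew^d,\qquad d\ge1 .$$
For $|c|<|s|^e$ put
$$h(c,s)=\frac1d\sum_{s^ew^d=c}z_1(\delta(w,s)),\qquad x=z_1-h(z_2,s),$$
where the roots are counted with multiplicity. The function $h$ is holomorphic, and $h(0,s)=0$ by Lemma \ref{first} c).

The function $x$ does not depend on the local choice of $z_1$. So it is holomorphic on the whole of $\cV\cap\{|z_2|<|s|^e\}$. This set contains all points with $s\ne0$ of some half-space $\cV'$. Moreover $x$ is a mean of differences of $z_1$ at aligned points. By Proposition \ref{growth}, on compact sets it is bounded by a negative power of $|z_2|$. Therefore $x$ is meromorphic on $\cV'$, with poles only along $Y_0$. For the same reason $x\circ\delta$ and $x\circ g\circ\delta$ are meromorphic along $s=0$.

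The pair $\zeta=(x,z_2)$ gives end coordinates, and
$$x\circ g=\lambda xz_2^p+Q(z_2,s),$$
where $Q(c,s)$ is holomorphic for $|c|<|s|^e$ and $Q(0,s)=0$. Composing this equation with $\delta$, we see that $Q(s^ew^d,s)$ is meromorphic along $s=0$. Hence
$$F=\bigl(\lambda z_1z_2^p+Q(z_2,s),\,\phi(z_2)\bigr)$$
is a meromorphic germ. Its eigenvalues are $0$ and $t(s)$, and $t(0)=0$. On a compact set, $z_2\circ g^j$ is divisible by a power of $s$ which tends to infinity with $j$. The equation for $x\circ g$ then gives the same property for $x\circ g^j$. This is condition ii).

\medskip\noindent{\bf Proof of Theorem \ref{main}}: In every case we have checked the hypotheses of Proposition \ref{criterion}. So, after a base change, $\cX$ is bimeromorphic to a standard degeneration $\cX'$, which we may take semistable. The components of the original reduced fibre $X_0$ survive base change up to bimeromorphic equivalence. Each of them is either bimeromorphic to a component of $X'_0$ or exceptional over the smooth threefold $\cX'$. In both cases it is algebraic and birationally ruled.\qed

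\noindent{\bf Proof of Theorem \ref{exist}}: We proved b)$\Rightarrow$a) in section \ref{standard}. The germ $F$ constructed in this section gives a)$\Rightarrow$b).\qed

\noindent{\bf Proof of Corollary \ref{cor}}: 1) If $t(0)=0$ we apply Proposition \ref{construction}. Otherwise the surfaces are Enoki surfaces and $0<|t(0)|<1$. Multiplying $z_1$ by a power of $s$ removes the poles of $P$, and the family extends smoothly.

2) The base of such a family is a product $(\C^\star)^a\times\C^b$, whose coordinates are coefficients of the normal form \cite[\S7]{OT}. Join the two points by an affine line. We obtain a family over the complement of a finite subset of $\mathbb P^1$. At each missing point the germ is meromorphic with zero eigenvalues, so Proposition \ref{construction} fills in a fibre without base change. It remains to resolve the singularities.

3) The eigenvalues are $0$ and the constant $t$, so this follows from Theorem \ref{exist}.\qed

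\section{Hopf surfaces without limit}
\noindent{\bf Proof of Theorem \ref{hopf}}: If $\alpha(0)\beta(0)\ne0$ the family extends smoothly. If $\alpha(0)=\beta(0)=0$ we apply Proposition \ref{construction}. Suppose now that $\alpha(0)\ne0$, that $\beta(0)=0$, and that the family extends to a degeneration $\cX$. We may assume that $\cX$ is smooth.

For $s$ outside a countable set, $\alpha(s)$ and $\beta(s)$ are multiplicatively independent. Then $H^0(X_s,K^{-1})$ is spanned by $z_1z_2\,\partial_1\wedge\partial_2$. By Grauert's theorem, $K_{\cX/\D}^{-1}$ has a section which is non-zero on the general fibre. Hence the elliptic curves
$$E_s=\{z_2=0\}=\C^\star/\alpha(s)^{\Z}$$
sweep out a divisor $\mathcal E\subset\cX$. The bundle $\mathcal O(\mathcal E)$ restricts on $E_s$ to the normal bundle, which is flat with multiplier $\beta(s)$.

A resolution of $\mathcal E$ is a proper family of curves, so it is projective over a small disc. Therefore $\mathcal O(\mathcal E)$ defines a $\mathbb K$-point of the jacobian of its generic fibre. After a base change this jacobian is the generic fibre of the family $\C^\star/\alpha(s)^{\Z}$, which is smooth over the whole of $\D$. The $\mathbb K$-point then extends to a holomorphic section. An elliptic curve has only finitely many group automorphisms, so the class of $\beta(s)$ in $\C^\star/\alpha(s)^{\Z}$ has finitely many cluster values as $s\to0$.

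But $\log|\beta(s)|/\log|\alpha(s)|$ is continuous and tends to $+\infty$. So every point of $\mathbb R/\Z$ is a cluster value of its class modulo $\Z$. This is a contradiction.\qed

\end{document}
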